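# Kopp's Kronecker limit formula from Cauchy's integral formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Kopp's Kronecker limit formula for indefinite zeta functions, for complex matrices and complex cone parameters. Regard both sides as functions of the characteristic $p$. Their Fourier coefficients are elementary, and the equality of these coefficients is Cauchy's integral formula. The proof also reveals a residue term missing from the original statement. This term vanishes in Zwegers's setting, and hence in the applications to real quadratic fields, but an example shows that it is needed in general.

## 1. Introduction

Kopp [4] defined indefinite zeta functions as Mellin transforms of indefinite theta functions generalising those of Zwegers [7]. In [5] he evaluated them at $s=1$ in dimension two, obtaining an analogue of Kronecker's second limit formula.

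His is the only proof I know. It deforms the theta function along a unipotent subgroup and expands in the deformation parameter, which gives divisor sums of integrals of error functions. It then shifts the contours term by term, takes Mellin transforms, splits the resulting double series into four parts, resums them, and collapses the contour onto branch cuts. In related work, Chamizo [1] gave a short residue proof of the classical first limit formula, and Choie and Kumar [2] proved a second limit formula for Zagier's cone zeta functions. Those results concern different zeta functions.

**What is new.** We compare Fourier coefficients in $p$. This reduces the theorem to three small computations:

1. a gamma integral, for the zeta value;
2. the integral of an exponential over $[0,1]$, for the logarithm of Kopp's infinite product, whose Fourier coefficients turn out to be Cauchy kernels;
3. one application of the residue theorem to an algebraic function.

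There is no unipotent deformation, no divisor sum and no termwise contour shift, and the variable $s$ never appears. No result of [4] or [5] is assumed. Besides the residue theorem and basic integration theory, we use only the uniqueness of Fourier coefficients and Poisson summation, the latter just to check convergence. We also correct the statement, as explained after the theorem.

Two ideas are borrowed. Reading Kronecker's second limit formula as the Fourier series of a function on a torus is classical (cf. [6, Ch. II]). Writing Zwegers's kernel as a path integral of Gaussians is familiar from Kudla–Millson theory (cf. [3]). The functions $\kappa$ and $\varphi$ and the vertical cuts below are Kopp's.

## 2. The statement

Write $e(z)=e^{2\pi i z}$, $Q_B(v)=\frac12v^\top Bv$ and $\mathcal E(z)=\int_0^z e^{-\pi u^2}du$. Fix a symmetric $2\times2$ matrix $\Omega=N+iM$, with $N,M$ real and $M$ of signature $(1,1)$. Call $c\in\mathbb C^2$ *admissible* if $\bar c^\top Mc<0$. Put

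$$
A(v)=-2iQ_\Omega(v),\qquad \ell_c(v)=\frac{c^\top Mv}{\sqrt{-Q_M(c)}},\qquad P_c=A+\ell_c^2,\qquad \kappa^c=-\frac{\ell_c}{2\pi A\sqrt{P_c}} .
$$

As in [4], $\sqrt{-Q_M(c)}$ is a fixed holomorphic branch on the set of admissible vectors. In the notation of [5], $P_c=-2iQ_{\Lambda^c_\Omega}$ and $\kappa^c=\kappa^c_\Omega$.

**The zeta value.** For admissible $c_1,c_2$ and $p\in\mathbb R^2\setminus\mathbb Z^2$, let

$$
f(v)=\bigl(\mathcal E(\ell_{c_2}(v))-\mathcal E(\ell_{c_1}(v))\bigr)e^{-\pi A(v)},\qquad
\Theta_p(t)=\sum_{\nu\in\mathbb Z^2}f(\sqrt t\,\nu)\,e(p^\top\nu).
$$

By definition, Kopp's value $\widehat\zeta^{\,c_1,c_2}_{p,0}(\Omega,1)$ is

$$
Z(p)=\int_0^\infty\Theta_p(t)\,dt .
$$

**Coordinates.** Choose real linear forms $X,Y$ with $v^\top Mv=2X(v)Y(v)$. Then $c$ is admissible exactly when $-Y(c)/X(c)=w^2$ for some $w$ in the sector $|\arg w|<\pi/4$. The two holomorphic branches of $\sqrt{-Q_M(c)}$ are $\pm wX(c)$. After negating both $X$ and $Y$ if necessary, ours is $-wX(c)$. Hence $\ell_c$ and $P_c$ depend only on $w$:

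$$
\ell_w=wX-w^{-1}Y,\qquad P_w=w^2X^2+w^{-2}Y^2-2iQ_N. \tag{1}
$$

In particular, $\operatorname{Re}P_c$ is positive definite on $\mathbb R^2$. At real vectors, $\sqrt{P_c}$ denotes the principal root.

**The cuts.** The polynomial $P_c(\xi,1)$ has one root $\tau^+(c)$ in the upper half-plane and one root $\tau^-(c)$ in the lower. Indeed, as we deform it linearly to $\xi^2+1$, positivity keeps the degree equal to $2$ and the roots off $\mathbb R$.

Let $\gamma_c^\pm$ be the ray $\tau^\pm(c)\pm it$, $t\ge0$, oriented by increasing $t$. The complement $U_c$ of the two rays is simply connected. So $\sqrt{P_c(\xi,1)}$ continues holomorphically from $\mathbb R$ to $U_c$, and

$$
k_c(\xi)=\kappa^c(\xi,1)
$$

is meromorphic on $U_c$, with poles only at zeros of $A(\xi,1)$. Its values on the two banks of a ray are negatives of each other. *On each ray we use the value on the right bank, facing in the direction of travel.*

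At the tips of the rays, $k_c=O(|\xi-\tau^\pm|^{-1/2})$. This holds even if $A$ vanishes at a tip, because then $\ell_c=0$ and $A'=P_c'\neq0$ there.

**The product.** For $0\le p_1<1$, $p\notin\mathbb Z^2$ and $\operatorname{Im}\xi>0$, Kopp's normalised logarithm of his product $\varphi_{p_1,p_2}$ is the following sum of principal logarithms:

$$
\operatorname{Log}\varphi_{p_1,p_2}(\xi)=\sum_{d\ge0}\log\bigl(1-e((d+p_1)\xi+p_2)\bigr)-\sum_{d\ge1}\log\bigl(1-e((d-p_1)\xi-p_2)\bigr). \tag{2}
$$

To treat both half-planes at once, set

$$
\Phi_p(\xi)=\operatorname{Log}\varphi_{p_1,\pm p_2}(\pm\xi)\qquad\text{for }\pm\operatorname{Im}\xi>0 .
$$

For the terms of Kopp's formula to be defined, we need $\Omega_{11}\ne0$, and $A(\xi,1)$ must not vanish in the interior of the rays. We assume this for now. Section 4.3 removes both conditions.

> **Theorem.** Let $c_1,c_2\in\mathbb C^2$ be admissible, and let $p\in\mathbb R^2\setminus\mathbb Z^2$ with $0\le p_1<1$. Then
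> $$
> \widehat\zeta^{\,c_1,c_2}_{p,0}(\Omega,1)=I^+(c_2)-I^-(c_2)-I^+(c_1)+I^-(c_1)+R(c_2)-R(c_1), \tag{3}
> $$
> where
> $$
> I^\pm(c)=-\operatorname{Li}_2(e(\pm p_1))\,\kappa^c(1,0)+2i\int_0^\infty \operatorname{Log}\varphi_{p_1,\pm p_2}(\pm\tau^\pm(c)+it)\;k_c(\tau^\pm(c)\pm it)\,dt
> $$
> and $R(c)=2\pi i\sum_r\operatorname{Res}_r(\Phi_pk_c)$. The sum runs over the non-real zeros $r\in U_c$ of $Q_\Omega(\xi,1)$, of which there are at most two.

This is the main theorem of [5] with three corrections. (I refer to the arXiv text of October 2020, and have not compared the journal version.)

* The normalisation of $\operatorname{Log}\varphi$ at $i\infty$ in [5] requires $0\le p_1<1$. This costs nothing, since $Z$ is $\mathbb Z^2$-periodic.
* The argument of $k_c$ is printed there as $\pm(\tau^\pm+it)$. This is a misprint for $\pm(\pm\tau^\pm+it)$, which is what the derivation in [5] gives.
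* The term $R(c_2)-R(c_1)$ is absent there, because the poles of $k_{c_1}$ and $k_{c_2}$ are asserted to cancel. Whenever they do cancel, this term is zero and (3) is Kopp's formula. Section 4.2 shows that they need not.

## 3. The proof

Both sides of (3) are $1$-periodic in $p_2$, so let $p$ range over $D=[0,1)^2\setminus\{0\}$. For $F\in L^1(D)$ and $(n,m)\in\mathbb Z^2$, write

$$
F[n,m]=\int_DF(p)\,e(-np_1-mp_2)\,dp .
$$

By the uniqueness of Fourier coefficients, it suffices to show that both sides of (3) are continuous and integrable on $D$ and have the same coefficients.

### Step 1. The coefficients of $Z$

Let $w_1,w_2$ correspond to $c_1,c_2$. The segment joining them lies in the sector, and

$$
f=\int_{w_1}^{w_2}(\partial_w\ell_w)\,e^{-\pi P_w}\,dw .
$$

By (1), $f$ is therefore a Schwartz function on $\mathbb R^2$, with $f(0)=0$. For real $v\neq0$, the gamma integral gives

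$$
K(v):=\int_0^\infty f(\sqrt t\,v)\,dt=\frac1{2\pi}\int_{w_1}^{w_2}\frac{\partial_w\ell_w(v)}{P_w(v)^{3/2}}\,dw .
$$

Thus $K$ is continuous on $\mathbb R^2\setminus\{0\}$, and $K(\lambda v)=K(v)/(\lambda|\lambda|)$ for real $\lambda\ne0$. Since $\partial_w(\ell_w/\sqrt{P_w})=A\,(\partial_w\ell_w)P_w^{-3/2}$, we have

$$
K(v)=\kappa^{c_1}(v)-\kappa^{c_2}(v)\qquad\text{whenever }A(v)\neq0. \tag{4}
$$

The defining series gives $\Theta_p(t)=O(t^{-2})$, uniformly in $p$. For small $t$, use Poisson summation:

$$
\Theta_p(t)=t^{-1}\sum_{\nu\in\mathbb Z^2}\hat f\bigl((\nu-p)/\sqrt t\bigr).
$$

This gives $\Theta_p(t)=O(t)$ locally uniformly on $D$, and also $\int_D|\Theta_p(t)|\,dp\le\|\hat f\|_{L^1}$. Hence $Z$ is continuous and integrable on $D$, and Fubini's theorem gives

$$
Z[0,0]=0,\qquad Z[n,m]=K(n,m)\quad\text{for }(n,m)\ne(0,0). \tag{5}
$$

### Step 2. The coefficients of $\Phi$

Let $0<p_1<1$. Expand the logarithms in (2) and sum the geometric series in $d$:

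$$
\Phi_p(\xi)=\sum_{m\ne0}\frac{e(mp_1\xi+mp_2)}{|m|\,(e(m\xi)-1)} .
$$

This holds in both half-planes, since the summand is unchanged when $\xi$, $p_2$ and $m$ all change sign. With $y=\operatorname{Im}\xi$, we have

$$
\int_0^1|e(mp_1\xi)|\,dp_1=\frac{\bigl||e(m\xi)|-1\bigr|}{2\pi|my|}\le\frac{|e(m\xi)-1|}{2\pi|my|}.
$$

So the series converges absolutely in $L^1(D)$, and

$$
\int_D|\Phi_p(\xi)|\,dp\le\sum_{m\ne0}\frac1{2\pi m^2|y|}=\frac{\pi}{6|y|}. \tag{6}
$$

Integrating term by term, we find $\Phi(\xi)[n,0]=0$ and, for $m\ne0$,

$$
\Phi(\xi)[n,m]=\frac{\int_0^1e((m\xi-n)p_1)\,dp_1}{|m|\,(e(m\xi)-1)}=\frac1{m|m|}\cdot\frac1{2\pi i\,(\xi-n/m)} . \tag{7}
$$

### Step 3. Cauchy's formula

Define a linear functional $T=T_{c_2}-T_{c_1}$ by

$$
T_c(g)=2\int_{\gamma_c^++\gamma_c^-}g\,k_c\,d\xi+2\pi i\sum_{r\in U_c\setminus\mathbb R}\operatorname{Res}_r(g\,k_c),
$$

for $g$ holomorphic off $\mathbb R$ and bounded on the rays. The integrals converge because $k_c=O(|\xi|^{-2})$ at infinity.

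By (4), the dilogarithm terms in (3) add up to $\bigl(\operatorname{Li}_2(e(p_1))-\operatorname{Li}_2(e(-p_1))\bigr)K(1,0)$. Also $d\xi=\pm i\,dt$ on $\gamma_c^\pm$. So the right side of (3) is

$$
W(p)=\sum_{n\ne0}K(n,0)\,e(np_1)+T(\Phi_p). \tag{8}
$$

Write the residues as integrals over small circles. Then $T$ is integration against a finite complex measure on a set $S=\{|\operatorname{Re}\xi|\le1/\delta,\ |\operatorname{Im}\xi|\ge\delta\}$, for some $\delta>0$. By (2), $\Phi_p(\xi)$ is continuous in $p\in D$ and bounded for $\xi\in S$, locally uniformly in $p$. (For the term $d=0$ near a point with $p_1=0$, note that $\operatorname{Re}(p_1\xi+p_2)$ stays away from $\mathbb Z$.) Hence $W$ is continuous on $D$. By (6), $W$ is integrable and we may take Fourier coefficients under $T$.

Now let $x\in\mathbb R$, and let $g_x(\xi)=1/(2\pi i(\xi-x))$ be the Cauchy kernel. Apply the residue theorem to $g_xk_c$ on $U_c$. Large arcs, and small circles about the tips, contribute nothing in the limit. The positively oriented boundary runs inward along each right bank and outward along each left bank, so the banks contribute $-2\int_{\gamma_c^++\gamma_c^-}g_xk_c\,d\xi$. Therefore

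$$
T_c(g_x)=-2\pi i\sum_{r\in\mathbb R}\operatorname{Res}_r(g_xk_c).
$$

By (4) and the continuity of $K$, the difference $k_{c_1}-k_{c_2}$ has no real poles and equals $K(\xi,1)$ on $\mathbb R$. Subtracting, we obtain Cauchy's formula in the form

$$
T(g_x)=K(x,1). \tag{9}
$$

For $m\ne0$, equations (7), (8), (9) and (5) now give

$$
W[n,m]=\frac{T(g_{n/m})}{m|m|}=\frac{K(n/m,1)}{m|m|}=K(n,m)=Z[n,m].
$$

For $m=0$, only the sum in (8) contributes, and again $W[n,0]=Z[n,0]$. Hence $W=Z$ on $D$. $\qquad\blacksquare$

## 4. Complements

### 4.1. Zwegers's setting and the pure imaginary case

Suppose $\Omega$ is a complex multiple of $M$. Then the zeros of $Q_\Omega(\xi,1)$ are real, so $R(c)=0$ for every admissible $c$.

Suppose further that $\Omega=iM$ and that $c_1,c_2$ are real. Then $A$, $\ell_c$ and $P_c$ have real coefficients, $\tau^-=\overline{\tau^+}$, and $\sqrt{P_c}=i\sqrt{|P_c|}$ on both right banks. Since $\Phi_p(\bar\xi)=\overline{\Phi_p(\xi)}$, we get $I^-=\overline{I^+}$. Thus

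$$
\widehat\zeta^{\,c_1,c_2}_{p,0}(iM,1)=2i\operatorname{Im}\bigl(I^+(c_2)-I^+(c_1)\bigr),
$$

exactly as stated in [5]. Kopp obtains his formulas at $s=0$ by substituting the formulas at $s=1$ into the functional equation of [4], and that step is unchanged. His application to Stark units uses only the pure imaginary case, so the residue term does not affect it.

### 4.2. The residue term cannot be omitted

Take

$$
\Omega=\begin{pmatrix}-2&1+i\\1+i&0\end{pmatrix},\qquad c_1=\begin{pmatrix}-2\\1\end{pmatrix},\qquad c_2=\begin{pmatrix}-1\\2\end{pmatrix},\qquad p=\begin{pmatrix}0\\1/2\end{pmatrix},
$$

with $\sqrt{-Q_M(c_j)}=\sqrt2$. Here $X,Y$ are the coordinate functions, $w_1^2=\frac12$ and $w_2^2=2$. We have $A(\xi,1)=2i\xi(\xi-r)$ with $r=1+i$. By (2), $\Phi_p$ is the constant $\log2$. Also $Z(p)=0$, because $f$ is odd and $e(p^\top\nu)$ is even in $\nu$.

To find $\sqrt{P_w(r,1)}$, follow the segment $\xi=1+iy$, $0\le y\le1$. With $u=w^2$,

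$$
P_w(1+iy,1)=u+u^{-1}-2y-uy^2+2iy(u-y).
$$

For $u\in\{\frac12,2\}$, this is real only at $y=0$, where it equals $\frac52$, and at $y=u=\frac12$, where it equals $\frac{11}8$. So it avoids $(-\infty,0]$. The segment therefore contains no branch point and meets no cut, and $\sqrt{P_w(r,1)}$ is the principal root.

Now $P_w(r,1)=\ell_w(r,1)^2$ and $\operatorname{Re}\ell_w(r,1)=w-w^{-1}$. Hence $\ell_c/\sqrt{P_c}$ takes the value $-1$ at $r$ for $c_1$, and the value $+1$ for $c_2$. The two residues are opposite rather than equal, and

$$
R(c_2)-R(c_1)=2\pi i\cdot\frac{-2\log2}{2\pi\cdot2ir}=-\frac{\log2}{1+i}.
$$

So the four terms $I^\pm(c_j)$ in (3) combine to $(\log2)/(1+i)$, while the zeta value is $0$. The residue computation in [5] replaces $\sqrt{\ell_c^2}$ by $\ell_c$, which loses this sign.

### 4.3. Parameters at which the individual terms are undefined

**A zero of $A$ in the interior of a ray.** Indent the ray around the zero by a small semicircle, on either side. Use the indented ray both as the cut and as the path of integration, writing the integral term of $I^\pm$ as $\pm2\int_{\gamma_c^\pm}\Phi_pk_c\,d\xi$. The theorem and its proof are then unchanged.

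**The case $\Omega_{11}=0$.** Read $\kappa^{c_1}(1,0)-\kappa^{c_2}(1,0)$ as its value by continuity, namely $K(1,0)$. Since $\det M\neq0$, the polynomial $A(\xi,1)$ has degree one, so $k_c=O(|\xi|^{-1})$. This decay still suffices for (9) and, by (6), for Fubini's theorem. For $0<p_1<1$, the function $\Phi_p$ decays exponentially on the rays, locally uniformly in $p$. So $W$ is continuous there, and (3) holds.

For $p_1=0$, formula (3) holds if, for each sign $\pm$, the integrals for $c_1$ and $c_2$ are written under one integral sign. To see this, note that on $\gamma^\pm_c$ we have $\ell_c/\sqrt{P_c}=\pm\epsilon+O(1/t)$, where

$$
\epsilon=\ell_c(1,0)/\sqrt{P_c(1,0)}\in\{1,-1\}.
$$

This sign is continuous in $w$, hence independent of $c$. So the two factors $k_{c_j}$ are $O(1/t)$ and differ by $O(t^{-2})$. For fixed $p_2\notin\mathbb Z$ and small $p_1\ge0$, equation (2) gives, uniformly on $S$,

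$$
\Phi_p'(\xi)=O\bigl(p_1e^{-2\pi p_1|\operatorname{Im}\xi|}+e^{-\pi|\operatorname{Im}\xi|}\bigr)=O(1/|\operatorname{Im}\xi|).
$$

So the two factors $\Phi_p$ are bounded and differ by $O(1/t)$. The combined integrand is therefore $O(t^{-2})$ as $t\to\infty$, uniformly in $p_1$, and we may let $p_1\to0$ by dominated convergence.

With these readings, (3) holds for every $\Omega$, all admissible $c_1,c_2$, and every nonzero $p$ modulo $\mathbb Z^2$.
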